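\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fc}{\mathcal{F}}
\newcommand{\so}{\mathsf{s}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A short solution of the restricted inverse zero-sum problems
in groups of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G=C_m\oplus C_{mn}$. A theorem of W.A.~Schmid lists the longest sequences
over $G$ without a non-empty zero-sum subsequence of length at most $mn$, and
the longest ones without a zero-sum subsequence of length exactly $mn$, provided
that $C_m^2$ has Property \textbf{C} and Property \textbf{D}, respectively.
We obtain both lists from one short argument. For $n\ge 2$ it comes down to
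counting carries modulo $m$, and it needs no explicit description of the
extremal sequences over $C_m^2$. For $n=1$ that description is read off from one
identity in a group ring.
\end{abstract}

\section{Introduction}

In 1961, P.~Erd\H{o}s, A.~Ginzburg, and A.~Ziv \cite{EGZ} showed that among any
$2n-1$ integers there are $n$ whose sum is divisible by $n$. For a finite
abelian group $G$, the number of terms needed to force a zero-sum subsequence of
length $\exp(G)$ is now called $\so(G)$. If every length from $1$ to $\exp(G)$
is admitted, the corresponding number is $\eta(G)$. The direct problems ask for
the values of these constants, and the inverse problems ask which sequences with
one term fewer avoid the subsequences in question. For background see
\cite{GGsurvey} and \cite[Chapter 5]{GHK}.

For groups of rank two the values are known, and W.A.~Schmid
\cite[Theorem 3.1]{Schmid} solved the inverse problems for $C_m\oplus C_{mn}$
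under hypotheses on $C_m^2$, called Properties \textbf{C} and \textbf{D}. These
prescribe the multiplicities in an extremal sequence over $C_m^2$, but not its
terms. Schmid first determines the terms, drawing on the structure theory of
long minimal zero-sum sequences \cite{GG03,GGS,LS}; for prime $m$ this step goes
back to P.~van Emde Boas \cite{vEB}. He then applies the inductive method twice,
once for each constant. Later, D.J.~Grynkiewicz and C.~Liu \cite[Section 2]{GL}
gave an elementary proof of the first step, based on a result on the index of
three-term sequences and on the gaps in the sets
$\{\lceil jm/x\rceil\colon 0<j<x\}$.

Here we give a simpler proof of the whole theorem. The only results we quote are
the values of the two constants and the classical inverse theorem for cyclic
groups (Theorems \ref{thm_dir} and \ref{thm_cyc}), both of which the original
proof uses as well. Section \ref{sec_res} says what is saved and what is
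borrowed.

\section{Preliminaries}

Our notation is that of \cite{GGsurvey,Schmid}. Thus $\N$ is the set of positive
integers, $[a,b]$ is an interval of integers, and $C_n$ is a cyclic group of
order $n$. Let $G$ be a finite abelian group, written additively. Two non-zero
elements $e_1,e_2$ form a basis of $G$ if
$G=\langle e_1\rangle\oplus\langle e_2\rangle$.

A sequence over $G$ is an element of the free abelian monoid $\fc(G)$, that is,
a finite multiset written as a product. Its divisors are its subsequences.
The length, the sum, and the set of terms of $S$ are $|S|$, $\sigma(S)$, and
$\supp(S)$. We call $S$ zero-sum if $\sigma(S)=0$, and short if
$1\le |S|\le\exp(G)$. Maps are applied to sequences term by term.

Two standard facts are immediate from the definitions.
\begin{itemize}
\item[(T)] Adding the same element to all terms of a sequence does not change
the sums of its subsequences of length $\exp(G)$.
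\item[(Z)] A sequence $S$ has a short zero-sum subsequence if and only if
$0^{\exp(G)-1}S$ has a zero-sum subsequence of length $\exp(G)$.
\end{itemize}

\section{Main result and Discussion}
\label{sec_res}

Property \textbf{C} for $C_m^2$ is the assertion that a sequence of length
$\eta(C_m^2)-1$ without short zero-sum subsequence is always an $(m-1)$-th power
in $\fc(C_m^2)$. Property \textbf{D} is the same assertion for sequences of
length $\so(C_m^2)-1$ without zero-sum subsequence of length $m$.

\begin{theorem}[Schmid]
\label{thm_main}
Let $G\cong C_m\oplus C_{mn}$, where $m\ge2$ and $n\ge 1$. In the lists below,
$\{e_1,e_2\}$ ranges over the bases of $G$ with $\ord e_2=mn$, and $\{g_1,g_2\}$
over the generating sets of $G$ with $\ord g_2=mn$. Further, $g\in G$,
$s,t\in[1,n]$, and $x$ is an integer coprime to $m$.
\begin{enumerate}
\item Each of the sequences
\begin{enumerate}
\item $e_1^{m-1}e_2^{sm-1}(-xe_1+e_2)^{(n+1-s)m-1}$,
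\item $g_1^{m-1}g_2^{mn-1}(-g_1+g_2)^{m-1}$
\end{enumerate}
has length $\eta(G)-1$ and no short zero-sum subsequence. If $C_m^2$ has
Property \textbf{C}, there are no other such sequences over $G$.
\item Each of the sequences
\begin{enumerate}
\item $g^{tm-1}(e_1+g)^{(n+1-t)m-1}(e_2+g)^{sm-1}(-xe_1+e_2+g)^{(n+1-s)m-1}$,
\item $g^{mn-1}(g_1+g)^{m-1}(g_2+g)^{mn-1}(-g_1+g_2+g)^{m-1}$
\end{enumerate}
has length $\so(G)-1$ and no zero-sum subsequence of length $mn$. If $C_m^2$ has
Property \textbf{D}, there are no other such sequences over $G$.
\end{enumerate}
\end{theorem}

Property \textbf{C} holds for all $m$, by work of Ch.~Reiher \cite{ReiherB}
combined with earlier reductions (see \cite[Section 3]{Schmid}). A recent
preprint of M.~Liu \cite{Liu} proves Property \textbf{D} for all $m$ and notes
that this removes the hypothesis in part 2. We use neither result.

Our proof is simpler than the earlier ones in three respects.

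First, once the multiplicities modulo $mG$ are known, part 1 is just the special
case of part 2 in which $0$ occurs $mn-1$ times. So we lift from $G/mG$ to $G$
only once. In \cite{Schmid} part 2 needs a second lifting, and in addition
part 1, a further zero-sum constant, and a result on sequences with a term of
high multiplicity (cf.~\cite{GT}).

Second, for $n\ge2$ we do not need to know the extremal sequences over $C_m^2$
beforehand. One count of carries gives the relation between the terms directly
in $G$. It leaves two cases, which are (a) and (b), and $m=2$ needs no separate
treatment.

Third, the case $n=1$ follows from the single identity \eqref{eq_E}. This takes
the place of the structure theory used in \cite{Schmid} and of the argument in
\cite[Section 2]{GL}.

Several ingredients are borrowed. The passage to $G/mG$, the sum of the
subsequences of length $2m$, and the exchange of two terms, all in Section
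\ref{sec_details}, come from \cite{Schmid}, as does the idea of subtracting the
resulting relations. Lemma \ref{lem_blocks} streamlines a step of that paper by
an observation that is also used in \cite[Section 3, Claim B]{GL}. Carries along
the multiples of a vector are counted, for $n=1$, in \cite[Section 2]{GL}.
Finally, Lemma \ref{lem_white} is in substance G.K.~White's theorem on empty
lattice tetrahedra \cite{White}, also known as the terminal lemma. That theorem
has many proofs (see \cite{KR,MS,Sebo}). The one below starts from the familiar
Fourier expansion of the sawtooth function, written in a group ring, and we
claim no priority for it.

\section{Proof of Theorem \ref{thm_main}}

We state the two quoted results, prove three lemmas on $C_m^2$, and then turn to
$G$. Throughout, $m\ge2$.

\subsection{Auxiliary results}

For the first theorem see \cite[Theorem 5.8.3]{GHK}; the value of $\so$ in rank
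two rests on \cite{ReiherK}. For the second see \cite[Theorem 7.5]{GGsurvey}.

\begin{theorem}
\label{thm_dir}
For $n\in\N$ we have $\eta(C_n)=n$ and $\so(C_n)=2n-1$, as well as
$\eta(C_m\oplus C_{mn})=2m+mn-2$ and $\so(C_m\oplus C_{mn})=2m+2mn-3$.
\end{theorem}

\begin{theorem}
\label{thm_cyc}
Let $n\ge2$. A sequence of length $2n-2$ over $C_n$ without zero-sum subsequence
of length $n$ equals $a^{n-1}b^{n-1}$, where $b-a$ generates $C_n$.
\end{theorem}

Properties \textbf{C} and \textbf{D} enter only through the next lemma. It is to
be read in either of two settings:
\begin{itemize}
\item $C_m^2$ has Property \textbf{C}, $c=3$, and a \emph{block} is a short
zero-sum sequence over $C_m^2$;
\item $C_m^2$ has Property \textbf{D}, $c=4$, and a \emph{block} is a zero-sum
sequence of length $m$ over $C_m^2$.
\end{itemize}

\begin{lemma}
\label{lem_blocks}
Let $\ell\ge0$, and let $W\in\fc(C_m^2)$ have length $\ell m+c(m-1)$. If no
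product of $\ell+1$ blocks divides $W$, then $W=T^{m-1}V^m$, where $T$ consists
of $c$ distinct terms, $T^{m-1}$ contains no block, and
$\supp(V)\subset\supp(T)$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm_dir}, every sequence of more than $c(m-1)$ terms contains a
block, so we can remove $\ell$ blocks from $W$. However this is done, the rest
contains no block. Hence the removed blocks have length exactly $m$, and the
rest is $T^{m-1}$ with $|T|=c$. The terms of $T$ are distinct, since $f^m$ is a
block for every $f$. Fix one such factorization, and let $B$ be one of its
$\ell$ blocks. We must show that $B=f^m$ with $f\in\supp(T)$.

We claim that a block $B'\mid BT^{m-1}$ having a term in common with $B$ equals
$B$. Removing $B'$ instead of $B$ gives $BT^{m-1}=B'(T')^{m-1}$, where $|B'|=m$
and $T'$ consists of $c$ distinct terms. Suppose $T'\ne T$, and take
$f\in\supp(T')\setminus\supp(T)$. Then $f^{m-1}\mid B$, and $\sigma(B)=0$ forces
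$B=f^m$. By symmetry $B'$ is the $m$-th power of a term of $T$, so it has no term
in common with $B$. This contradiction gives $T'=T$ and $B'=B$.

Now let $b$ be a term of $B$. The sequence $bT^{m-1}$ contains a block. This
block involves $b$, so it is $B$. As $|B|\ge2$, it follows that $B$ has a term
$f\in\supp(T)$. Then $f^m\mid BT^{m-1}$, and the claim gives $B=f^m$.
\end{proof}

For the next two lemmas, let $f_0=0,f_1,f_2,f_3\in C_m^2$ be such that
$(f_0f_1f_2f_3)^{m-1}$ has no zero-sum subsequence of length $m$. Let $K$ be the
kernel of
\[
\psi\colon(\Z/m\Z)^4\to\Z/m\Z\oplus C_m^2,\qquad
(k_0,k_1,k_2,k_3)\mapsto\Bigl(\sum_i k_i,\ \sum_i k_if_i\Bigr).
\]
The coordinates $k_i$ of $k\in K$ are always regarded as integers in $[0,m-1]$.

\begin{lemma}
\label{lem_K}
\begin{enumerate}
\item If $k\in K\setminus\{0\}$, then all $k_i$ are non-zero and
$\sum_i k_i=2m$.
\item Each of the four coordinate maps $K\to\Z/m\Z$ is an isomorphism.
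\item If $u\in K$ has $u_2=m-1$ and $u_3=1$, then $u_1$ is coprime to $m$,
$f_3=-u_1f_1+f_2$, and $\{f_1,f_2\}$ is a basis of $C_m^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The length $\sum_i k_i$ of the zero-sum sequence $\prod_i f_i^{k_i}$ is a
positive multiple of $m$ other than $m$, so it is at least $2m$. The same holds
for $-k$. The two lengths add up to $m$ times the number of non-zero $k_i$,
which is at most $4m$. So equality holds throughout.

2. The coordinate maps are injective by 1, and $|K|\ge m^4/m^3=m$.

3. By 2, the element $u$ generates $K$, and so $u_1$ generates $\Z/m\Z$. The
formula for $f_3$ follows from $\psi(u)=0$. Since $|K|=m$, the map $\psi$ is
onto. Thus $C_m^2$ is generated by $f_1,f_2,f_3$, and hence by $f_1,f_2$.
\end{proof}

The last lemma is needed for $n=1$ only.

\begin{lemma}
\label{lem_white}
After renumbering $f_1,f_2,f_3$, some $u\in K$ has $u_2=m-1$ and $u_3=1$.
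\end{lemma}
\begin{proof}
Let $u^{(i)}$ be the element of $K$ whose $i$-th coordinate is $1$. In the group
ring $\Z[K]$, with basis $(X^k)_{k\in K}$, put
\[
X_i=X^{u^{(i)}},\qquad N=\sum_{k\in K}X^k,\qquad P_i=\sum_{k\in K}k_iX^k .
\]
The difference $k_i-(k-u^{(i)})_i$ is $1$ for $k\neq0$ and $1-m$ for $k=0$.
Together with Lemma \ref{lem_K}.1 this gives
\[
(1-X_i)P_i=N-m,\qquad P_0+P_1+P_2+P_3=2m(N-1).
\]
Multiply the second equation by $\prod_j(1-X_j)$, use the first one and
$(1-X_j)N=0$, and divide by $-m$. The result is
\[
\sum_i\prod_{j\ne i}(1-X_j)=2\prod_j(1-X_j).
\]
In terms of the elementary symmetric polynomials $E_r$ in $X_0,\dots,X_3$, this
reads $4-3E_1+2E_2-E_3=2(1-E_1+E_2-E_3+E_4)$, that is,
\begin{equation}
\label{eq_E}
2+E_3=E_1+2E_4 .
\end{equation}
The basis element $1$ occurs on the left and no $X_i$ equals $1$, so
$E_4=X_0X_1X_2X_3=1$. Now \eqref{eq_E} becomes $\sum_iX_i^{-1}=\sum_iX_i$, whence
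$X_0^{-1}=X_j$ for some $j$. We can take $j\ne0$: for $m\ge3$ because $X_0$ has
order $m$, and for $m=2$ because all $X_i$ coincide. Renumber so that $j=1$. Then
$X_2X_3=1$, and $u=u^{(3)}=-u^{(2)}$ is as required.
\end{proof}

\subsection{Details of the proof}
\label{sec_details}

Multiplying the sequences in part 1 by $0^{mn-1}$ gives exactly the sequences in
part 2 with $g=0$ and, in (a), $t=n$. Together with (Z), this lets us treat both
parts at once.

\subsubsection{Checking the listed sequences}

The lengths agree with Theorem \ref{thm_dir}. By (T) and (Z) it suffices to
consider the sequences in part 2 with $g=0$. Suppose that a zero-sum subsequence
of length $mn$ takes $v_0,v_1,v_2,v_3$ terms from the four factors, in the order
in which they are written.

In (a) we have $v_1\equiv xv_3\pmod m$ and $mn\mid v_2+v_3$. The latter means
that $v_2=v_3=0$ or $v_0=v_1=0$, and then the former shows that $m$ divides all
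$v_i$. Thus both $v_0+v_1$ and $v_2+v_3$ are at most $(n-1)m$. But one of them
is $mn$.

In (b) the class of $g_1$ generates $G/\langle g_2\rangle$, a group of order
$m$. So $v_1=v_3$, and again $mn\mid v_2+v_3$. Hence $v_1=v_3=0$, and $v_0$ or
$v_2$ equals $mn$, which is impossible.

\subsubsection{A common setting for the two converses}

Let $H=mG\cong C_n$, and let $\varphi\colon G\to G/H\cong C_m^2$ be the quotient
map. We reduce both converses to the study of sequences $S\in\fc(G)$ with the
following property.
\begin{itemize}
\item[$(*)$] $S$ contains $0$ and has no zero-sum subsequence of length $mn$.
Moreover, $\varphi(S)=\prod_{i=0}^3f_i^{s_im-1}$, where $f_0=0$, the sequence
$(f_0f_1f_2f_3)^{m-1}$ has no zero-sum subsequence of length $m$, and the
$s_i\in\N$ have sum $2n+2$ and maximum $s_0$.
\end{itemize}

For part 2, let $S$ have length $\so(G)-1=(2n-2)m+4(m-1)$ and no zero-sum
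subsequence of length $mn$. No product of $2n-1$ blocks divides $\varphi(S)$.
Indeed, the corresponding subsequences of $S$ would have their sums in $H$, and
as $\so(H)=2n-1$, some $n$ of them would form a zero-sum subsequence of length
$mn$. So Lemma \ref{lem_blocks} applies with $c=4$. By (T) we may translate $S$
so that $0$ is one of its terms in a most frequent class modulo $H$. Then $(*)$
holds.

For part 1, let $S'$ have length $\eta(G)-1=(n-1)m+3(m-1)$ and no short zero-sum
subsequence. In the same way, $\eta(H)=n$ shows that no product of $n$ blocks
divides $\varphi(S')$. Lemma \ref{lem_blocks} with $c=3$ gives
$\varphi(S')=\prod_{i=1}^3f_i^{s_im-1}$ with $s_1+s_2+s_3=n+2$, so that all
$s_i\le n$. By (Z), applied in $G$ and in $G/H$, the sequence $S=0^{mn-1}S'$
satisfies $(*)$ with $s_0=n$.

It remains to prove that \emph{a sequence satisfying $(*)$ has the form 2(a)
with $g=0$ and $t=s_0$, or the form 2(b) with $g=0$.}

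For $n=1$ we have $S=(f_0f_1f_2f_3)^{m-1}$, and Lemmas \ref{lem_white} and
\ref{lem_K}.3 give the form 2(a). From now on $n\ge2$, and $K$ is the group
attached to $f_0,\dots,f_3$.

\subsubsection{Lifting to $G$}

Write $S=RS_1\cdots S_{2n-2}$, where $\varphi(R)=(f_0f_1f_2f_3)^{m-1}$ and each
$S_j$ consists of $m$ terms from one class modulo $H$. The sums $\sigma(S_j)$
lie in $H$, and no $n$ of them add up to $0$. By Theorem \ref{thm_cyc} they form
a sequence $a^{n-1}b^{n-1}$, where $b-a$ generates $H$.

Let $k\in K\setminus\{0\}$, and let $U\mid R$ satisfy
$\varphi(U)=\prod_if_i^{k_i}$. Then $|U|=2m$ and $\sigma(U)\in H$, say
$\sigma(U)=2a-r(b-a)$ with $r\in[0,n-1]$. If $r\le n-2$, we adjoin to $U$ any $r$
of the $S_j$ with sum $b$ and any $n-2-r$ with sum $a$. This gives a subsequence
of length $mn$ and sum $na=0$, contrary to $(*)$. Hence $r=n-1$, that is,
\begin{equation}
\label{eq_U}
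\sigma(U)=a+b .
\end{equation}

Suppose that $S$ has terms $h\ne h'$ in the same class $f_i$. Take $k$ with
$k_i=1$, and choose the factorization and $U$ so that $h$ is the term of $U$ in
this class. Exchanging $h$ and $h'$ gives a factorization of the same kind. The
exchange alters $\sigma(U)$, and it alters at most one $\sigma(S_j)$. It does
not alter the set $\{a,b\}$: for $n=2$ this set is $H$, and for $n\ge3$ both $a$
and $b$ still occur. This contradicts \eqref{eq_U}.

Therefore $S=\prod_{i=0}^3g_i^{s_im-1}$, with $\varphi(g_i)=f_i$ and $g_0=0$.
As $4s_0\ge2n+2>4$, one of the $S_j$ is $0^m$. So $\{a,b\}=\{0,e\}$ for a
generator $e$ of $H$, and we have shown that
\begin{gather}
\prod_{i=0}^3(mg_i)^{s_i-1}=0^{n-1}e^{n-1}, \label{eq_mult}\\
\sum_{i=0}^3k_ig_i=e\quad\text{for all }k\in K\setminus\{0\}. \label{eq_rel}
\end{gather}

\subsubsection{Counting carries}

We are free to permute the indices $1,2,3$. By \eqref{eq_mult} we may assume
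$mg_2=e$. Adding \eqref{eq_rel} for $k$ and $-k$ gives $\sum_img_i=2e$, so
\[
mg_1+mg_3=e .
\]
As $e\ne0$, the two summands are not both $e$, and we may assume $mg_1\ne e$.

Let $u$ be the element of $K$ with $u_3=1$, and put $x=u_1$. We run through the
non-zero elements $u,2u,\dots,(m-1)u$ of $K$. At a step from $k$ to $k'=k+u$,
let $I$ be the set of coordinates in which a carry occurs. Thus
\[
k_i'=k_i+u_i-m<k_i\quad(i\in I),\qquad k_i'=k_i+u_i>k_i\quad(i\notin I).
\]
Applying Lemma \ref{lem_K}.1 and \eqref{eq_rel} to $k$, $u$, and $k'$, we get
\[
|I|=2\qquad\text{and}\qquad\sum_{i\in I}mg_i=e .
\]
Coordinate $3$ runs through $1,2,\dots,m-1$, so $3\notin I$. Also
$I\ne\{0,1\}$, since $mg_1\ne e$. Consequently, at every step,
\begin{equation}
\label{eq_I}
I=\{0,2\},\qquad\text{or}\qquad I=\{1,2\}\ \text{ and }\ mg_1=0 .
\end{equation}

In particular, coordinate $2$ runs through $m-1$ strictly decreasing values in
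$[1,m-1]$. It therefore starts at $u_2=m-1$. Now \eqref{eq_rel} for $u$ reads
$xg_1+(m-1)g_2+g_3=mg_2$, that is,
\[
g_3=-xg_1+g_2 .
\]
By Lemma \ref{lem_K}.3, $x$ is coprime to $m$ and $\{f_1,f_2\}$ is a basis of
$G/H$. Since $mg_2$ generates $H$, it follows that $\{g_1,g_2\}$ generates $G$
and that $\ord g_2=mn$.

If $mg_1=0$, then $\{g_1,g_2\}$ is a basis, because $|G|=m\cdot mn$. Moreover
$mg_3=e$, so \eqref{eq_mult} gives $s_0+s_1=s_2+s_3=n+1$. Thus $S$ has the form
2(a) with $g=0$, $t=s_0$, and $s=s_2$.

If $mg_1\ne0$, then by \eqref{eq_I} coordinate $1$ increases at every step, so
it starts at $x=1$. Neither $mg_1$ nor $mg_3=e-mg_1$ lies in $\{0,e\}$, so
\eqref{eq_mult} gives $s_1=s_3=1$ and $s_0=s_2=n$. Thus $S$ has the form 2(b)
with $g=0$. Theorem \ref{thm_main} is proved. \qed

\end{document}
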